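\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Cz}{\mathbb C_0}
\newcommand{\cH}{\mathcal H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Moderate deviations of many--server queues\\
in the Halfin--Whitt regime\\ and pathwise comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The number of customers in a many--server queue with generally distributed
service times is not a Markov process, and much of what is known about it
comes from limit theorems in which the number of servers, $n$, grows.
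Halfin and Whitt \cite{HalWhi81} let the traffic intensity $\rho_n$ approach
one in such a way that $\sqrt n(1-\rho_n)$ converges, and obtained a diffusion
limit for exponential service times. Reed \cite{Ree09} treated general service
times, see also Puhalskii and Reed \cite{PuhRee10}. The limit then solves a
nonlinear renewal equation driven by the noise of an infinite server queue, as
studied by Krichagina and Puhalskii \cite{KriPuh97}.

The moderate deviation counterpart is due to Puhalskii \cite{Puh23}, see also
the journal version \cite{Puh24}. It is a Large Deviation Principle (LDP) for
the process $(Q_n(t)-n)/(b_n\sqrt n)$, where $Q_n(t)$ is the number of
customers and $b_n\to\infty$. The proof in \cite{Puh23} starts with an LDP for
the two--parameter sequential empirical process. It goes on to a
semimartingale decomposition of the service noise, a super--exponential fluid
limit, exponential tightness and the approximation of a double stochastic
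integral, the limits being identified as idempotent processes. It assumes that
$b_n^3n^{1/b_n^2-1/2}\to0$. The sequel \cite{Puh25} applies the same method to
more general initial conditions, which are not considered here, and assumes
that $b_n^6n^{1/b_n^2-1}\to0$. Either assumption forces $b_n=o(n^{1/6})$.

This paper gives a short and elementary proof of the LDP of \cite{Puh23}. The
proof covers the entire moderate deviation range $b_n\to\infty$,
$b_n=o(\sqrt n)$. It also dispenses with the requirements that the service
time distribution be continuous and have unbounded support.

The difficulty of the problem is that the times at which customers enter
service depend on the service times, so that the departure times are
dependent. Here, no probabilistic estimate is made for those dependent times.
The process of entries into service is a fixed point of a monotone map. It is
therefore trapped between any subsolution and any supersolution, and these can
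be chosen smooth and \emph{nonrandom}. With nonrandom entries, the departure
times are independent. One maximal inequality for independent indicators and
the G\"artner--Ellis theorem in finite dimensions then supply all the
estimates. Martingales, two--parameter processes, a fluid limit and tightness
criteria are not needed.

The ingredients have precedents. The system equations are taken from
\cite{PuhRee10,Puh23}, and the form of the limit equation goes back to
\cite{Ree09}. Monotonicity of first--come--first--served queues is classical,
see Kiefer and Wolfowitz \cite{KieWol55} and Whitt \cite{Whi81}. For a
comparison argument for many--server fluid models, see Long and Zhang
\cite{LonZha14}. Proving convergence of a monotone scheme by testing it on
smooth functions is in the spirit of Barles and Souganidis \cite{BarSou91}.
The maximal inequality is a standard symmetrisation bound, cf.\ Marcus and
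Zinn \cite{MarZin84}. The passage from a time grid to trajectories follows the
usual proof of Schilder's theorem, see Freidlin and Wentzell \cite{FreWen98},
and the last step is a local form of the contraction principle, cf.\ Garcia
\cite{Gar04}. The contribution of this paper is the use of nonrandom barriers
for the entry process.

Section \ref{sec:results} describes the model and states the theorems, which
are proved in Section \ref{sec:proofs}. Appendix \ref{app:ldp} lists the
textbook results that are used without proof. Appendix \ref{app:renewal}
solves the limit equation.

\section{Trajectorial moderate deviation principles}
\label{sec:results}

The $n$th queue has $n$ servers and an infinite buffer, and serves customers
in the order of arrival. At time $t$, it holds $Q_n(t)$ customers. During
$(0,t]$, there are $A_n(t)$ arrivals and $\hat A_n(t)$ entries into service.
These processes are rightcontinuous with lefthand limits. The $i$th customer
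to enter service after time $0$ does so at time
$\hat\tau_{n,i}=\inf\{t:\,\hat A_n(t)\ge i\}$ and has service time $\eta_i$.
The $\eta_i$ are positive and i.i.d., with distribution function $F$ and
finite mean $1/\mu$. Nothing else is assumed about $F$. The customers in
service at time $0$ have residual service times taken from an i.i.d.\ sequence
$\eta^{(0)}_1,\eta^{(0)}_2,\ldots$ with distribution function
\[
  F_0(t)=\mu\int_0^t(1-F(s))\,ds\,.
\]
The variable $Q_n(0)$, the process $A_n$ and the two sequences are mutually
independent. Conservation of customers in the buffer and in the system is
expressed by the equations
\begin{gather}
  \label{eq:buffer}
  (Q_n(t)-n)^++\hat A_n(t)=(Q_n(0)-n)^++A_n(t)\,,\\
  \label{eq:system}
  Q_n(t)=\sum_{j=1}^{Q_n(0)\wedge n}\ind{\eta^{(0)}_j>t}+(Q_n(0)-n)^++A_n(t)
  -\sum_{i\ge1}\ind{\hat\tau_{n,i}+\eta_i\le t}\,.
\end{gather}

Throughout, $b_n$ is a positive sequence such that
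\[
  b_n\to\infty\quad\text{and}\quad b_n/\sqrt n\to0\,.
\]
Put $c_n=b_n\sqrt n$, so that $c_n=o(n)$, and
\[
  X_n(t)=\frac{Q_n(t)-n}{c_n}\,,\qquad Y_n(t)=\frac{A_n(t)-n\mu t}{c_n}\,.
\]
Random elements $\xi_n$ of a metric space obey the LDP with deviation function
$I\ge0$ if the sets $\{I\le r\}$, $r\in\R_+$, are compact and, for all open
$G$ and closed $C$,
\[
  \liminf_{n\to\infty}P(\xi_n\in G)^{1/b_n^2}\ge e^{-\inf_GI}\,,\qquad
  \limsup_{n\to\infty}P(\xi_n\in C)^{1/b_n^2}\le e^{-\inf_CI}\,.
\]
Thus, the rate is always $b_n^2$. Let $\D$ denote the Skorohod space
$\D(\R_+,\R)$ and let $\Cz$ denote its subspace of continuous functions that
vanish at $0$. For $h\in\D$, write
\[
  \norm{h}_T=\sup_{t\in[0,T]}\abs{h(t)}\,,\qquad
  (h*F)(t)=\int_{[0,t]}h(t-s)\,dF(s)\,.
\]

In order to define the deviation function, let $\cH$ be the set of pairs
$g=(w^0,k)$ of real functions
\[
  w^0(x)=\int_0^x\dot w^0(x')\,dx'\,,\qquad
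  k(x,t)=\int_0^t\int_0^x\dot k(x',s)\,dx'\,ds\,,\qquad x\in[0,1],\ t\in\R_+\,,
\]
with square integrable densities and with $w^0(1)=0$ and $k(1,t)=0$ for all
$t$. It is a Hilbert space under the norm given by
\[
  \norm{g}^2=\int_0^1\dot w^0(x)^2\,dx+\int_0^\infty\int_0^1\dot k(x,t)^2\,dx\,dt\,.
\]
For $g\in\cH$, let
\begin{equation}
  \label{eq:zg}
  z_g(t)=w^0(F_0(t))+\int_0^t\int_0^{F(t-s)}\dot k(x,\mu s)\,dx\,\mu\,ds\,.
\end{equation}
Given $q_0\in\R$, $\beta\in\R$ and $\sigma>0$, define, for $q\in\D$,
\[
  I^Q(q)=\frac12\inf\Bigl\{\norm{g}^2+\int_0^\infty\dot w(t)^2\,dt\Bigr\}\,,
\]
where $g$ ranges over $\cH$ and $w$ over the absolutely continuous functions
in $\Cz$, subject to
\begin{multline}
  \label{eq:q}
  q(t)=(1-F(t))q_0^+-(1-F_0(t))q_0^--\beta F_0(t)+(q^+*F)(t)\\
  +\int_0^t(1-F(t-s))\,\sigma\dot w(s)\,ds+z_g(t)\,,\qquad t\in\R_+\,.
\end{multline}
Here $q_0^-=(-q_0)^+$ and $\inf\emptyset=\infty$. If $F$ is continuous, the
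double integral in \eqref{eq:zg} equals
$\int_{\R_+^2}\ind{s+x\le t}\,\dot k(F(x),\mu s)\,dF(x)\,\mu\,ds$, so $I^Q$ is
the deviation function of \cite{Puh23}.

\begin{theorem}
  \label{the:ldp}
  Let $\lambda_n>0$ and $\rho_n=\lambda_n/(n\mu)$ be such that
  $\sqrt n(1-\rho_n)/b_n\to\beta$. Let $X_n(0)$ obey the LDP in $\R$ with the
  deviation function that is zero at $q_0$ and infinite elsewhere. Let
  $((A_n(t)-\lambda_nt)/c_n,\,t\in\R_+)$ obey the LDP in $\D$ with the
  deviation function $I^A(a)$ that equals
  $(2\sigma^2)^{-1}\int_0^\infty\dot a(t)^2\,dt$ for absolutely continuous
  $a\in\Cz$ and is infinite elsewhere. Then $X_n$ obeys the LDP in $\D$ with
  deviation function $I^Q$.
\end{theorem}

\begin{remark}
  This contains Theorem 2.1 of \cite{Puh23}, where, in addition, $A_n$ is a
  renewal process of rate $\lambda_n$, $F$ is continuous, $F<1$ and
  $b_n^3n^{1/b_n^2-1/2}\to0$. The statement there calls $a$ nondecreasing and
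  $k$ nonnegative. Both words are read here as misprints, since neither
  restriction enters the Wiener and Kiefer idempotent distributions in terms
  of which that paper restates and proves its result.
\end{remark}

The next theorem allows general deviation functions for the initial state and
for the arrivals. For $x_0\in\R$ and $y,z\in\Cz$, let $\Phi(x_0,y,z)$ denote
the solution $q\in\D$ of
\begin{equation}
  \label{eq:Phi}
  q=(1-F)x_0^+-(1-F_0)x_0^-+q^+*F+y-y*F+z\,.
\end{equation}
By Lemma \ref{le:renewal}, the solution exists, is unique and depends
continuously on $(x_0,y,z)$.

\begin{theorem}
  \label{the:general}
  Let $X_n(0)$ obey the LDP in $\R$ with deviation function $I^0$. Let $Y_n$
  obey the LDP in $\D$ with a deviation function $I^Y$ that is infinite at
  discontinuous functions. Then $X_n$ obeys the LDP in $\D$ with deviation
  function
  \[
    I(q)=\inf\bigl\{I^0(x_0)+I^Y(y)+\tfrac12\norm{g}^2:\
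    (x_0,y,g)\in\R\times\Cz\times\cH,\ q=\Phi(x_0,y,z_g)\bigr\}\,.
  \]
\end{theorem}

In the language of \cite{Puh23}, $e^{-I}$ is the idempotent distribution of
the limit process, and independence of idempotent variables means that their
deviation functions add up. Theorem \ref{the:general} therefore contains part
1 of Theorem 2.2 there. Part 2 results from the substitution
$y(t)=\sigma w(t)-\beta\mu t$, which is carried out in the proof of Theorem
\ref{the:ldp}.

\section{Proofs of Theorems \ref{the:ldp} and \ref{the:general}}
\label{sec:proofs}

The system equations are first recast as a fixed point equation. For $h\in\D$,
let
\begin{align*}
  B_{n,i}(h,t)&=\{\eta_i\le t,\ i\le n\mu(t-\eta_i)+c_nh(t-\eta_i)\}\,,\\
  N_n[h](t)&=\sum_{j=1}^n\ind{\eta^{(0)}_j\le t}
  +\sum_{i\ge1}\mathbf 1_{B_{n,i}(h,t)}\,,\qquad
  S_n[h](t)=\frac{N_n[h](t)-n\mu t}{c_n}\,.
\end{align*}
One may think of $N_n[h]$ as the departure process when $n$ customers are in
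service initially and further customers enter service according to the
schedule $n\mu t+c_nh(t)$. Evidently, if $h\le h'$ on $[0,T]$, then
$S_n[h]\le S_n[h']$ on $[0,T]$. Let also
\[
  \hat Y_n(t)=\frac{\hat A_n(t)-n\mu t}{c_n}\,,\quad
  U_n(t)=X_n(0)^++Y_n(t)\,,\quad
  R_n(t)=\frac1{c_n}\sum_{Q_n(0)<j\le n}\ind{\eta^{(0)}_j>t}\,.
\]
Since $\hat\tau_{n,i}\le s$ if and only if $i\le\hat A_n(s)$, the event
$\{\hat\tau_{n,i}+\eta_i\le t\}$ is $B_{n,i}(\hat Y_n,t)$. Hence,
\eqref{eq:system} becomes the first of the equations
\begin{equation}
  \label{eq:fixed}
  X_n=U_n-(R_n+S_n[\hat Y_n])\,,\qquad
  \hat Y_n=U_n\wedge(R_n+S_n[\hat Y_n])\,.
\end{equation}
The second follows from the first because \eqref{eq:buffer} reads
$\hat Y_n=U_n-X_n^+$.

The limit equation has the same structure. Let $q=\Phi(x_0,y,z)$ and
\begin{equation}
  \label{eq:uv}
  u=x_0^++y\,,\qquad v=(1-F_0)x_0^--z\,.
\end{equation}
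By Lemma \ref{le:renewal}, there is $\hat y\in\Cz$ such that
\begin{equation}
  \label{eq:limfixed}
  q=u-(v+\hat y*F)\,,\qquad \hat y=u\wedge(v+\hat y*F)\,.
\end{equation}
As $F(0)=0$, one can fix $\gamma>0$ with
$\int_0^\infty e^{-\gamma s}\,dF(s)\le1/2$. The function
$\psi(t)=e^{\gamma t}$ then satisfies
\begin{equation}
  \label{eq:psi}
  \psi\ge1\,,\qquad\psi*F\le\psi/2\,.
\end{equation}

For nonrandom $h$, let $Z_n^h=ES_n[h]-S_n[h]$, and let $Z_n=Z_n^0$ correspond
to $h=0$. The process $Z_n$ is a function of the $\eta_i$ and $\eta_j^{(0)}$
alone. Call events $\Gamma_n$ \emph{negligible} if
$P(\Gamma_n)^{1/b_n^2}\to0$. This property is preserved under finite unions.
Theorem \ref{the:general} will follow from an LDP for $Z_n$, which is Lemma
\ref{le:free}, and from the following approximation.

\begin{theorem}
  \label{the:local}
  Let $x_0\in\R$, $y,z\in\Cz$, $q=\Phi(x_0,y,z)$, $T>0$, $\epsilon>0$ and
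  \[
    \Omega_n=\{\abs{X_n(0)-x_0}+\norm{Y_n-y}_T+\norm{Z_n-z}_T<\epsilon\}\,.
  \]
  Then the events $\Omega_n\cap\{\norm{X_n-q}_T>12\epsilon e^{\gamma T}\}$ are
  negligible.
\end{theorem}

The proof uses three lemmas. The first is a comparison principle for the map
$\Psi_nh=U_n\wedge(R_n+S_n[h])$, of which $\hat Y_n$ is a fixed point. It
holds for each outcome separately.

\begin{lemma}
  \label{le:compare}
  If $h,h'\in\D$ are such that $h\le\Psi_nh$ and $\Psi_nh'\le h'$ on $[0,T]$,
  then $h\le h'$ on $[0,T]$.
\end{lemma}
\begin{proof}
  Only the indices $i\le n\mu T+c_n(\norm{h}_T\vee\norm{h'}_T)$ contribute to
  $N_n[h]$ and $N_n[h']$ on $[0,T]$. Let $\delta>0$ be a lower bound on the
  corresponding $\eta_i$. Suppose that $h\le h'$ on $[0,l\delta)\cap[0,T]$,
  which is vacuous for $l=0$. Then $S_n[h]\le S_n[h']$ on
  $[0,(l+1)\delta)\cap[0,T]$, so $h\le\Psi_nh\le\Psi_nh'\le h'$ on that set.
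  Induction on $l$ completes the proof.
\end{proof}

\begin{lemma}
  \label{le:max}
  Let $N(t)=\sum_i\ind{\theta_i\le t}$, $t\in\R_+$, where the $\theta_i$ are
  finitely many independent $[0,\infty]$--valued random variables. If
  $\sum_iP(\theta_i<\infty)\le\delta n$ and $0<\epsilon c_n\le4\delta n$, then
  \begin{equation}
    \label{eq:max}
    P\bigl(\sup_{t}\abs{N(t)-EN(t)}\ge\epsilon c_n\bigr)
    \le4\exp\Bigl(-\frac{\epsilon^2b_n^2}{16\delta}\Bigr)\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $(\theta_i')$ be an independent copy of $(\theta_i)$ and let the
  $\kappa_i$ be i.i.d.\ symmetric signs independent of both. Put
  $M(t)=\sum_i\kappa_i\ind{\theta_i\le t}$ and define $N'$ and $M'$ in terms
  of the $\theta_i'$. The processes $N-N'$ and $M-M'$ have the same law. For
  $\alpha>0$, the Jensen and Cauchy--Schwarz inequalities give
  \[
    Ee^{\alpha\sup\abs{N-EN}}\le Ee^{\alpha\sup\abs{N-N'}}
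    =Ee^{\alpha\sup\abs{M-M'}}\le Ee^{2\alpha\sup\abs{M}}\,.
  \]
  Condition on the $\theta_i$, let $L$ be the number of finite ones and
  arrange those in increasing order. The values of $M$ are then among the
  positions $W_0,\ldots,W_L$ of a simple symmetric random walk. By L\'evy's
  inequality, the conditional expectation of $e^{2\alpha\sup\abs M}$ is at
  most twice that of $e^{2\alpha\abs{W_L}}$, hence at most
  $4(\cosh2\alpha)^L$. If $\alpha\le1/2$, then $\cosh2\alpha-1\le4\alpha^2$,
  so
  \[
    E(\cosh2\alpha)^L=\prod_i\bigl(1+P(\theta_i<\infty)(\cosh2\alpha-1)\bigr)
    \le e^{4\alpha^2\delta n}\,.
  \]
  Markov's inequality with $\alpha=\epsilon c_n/(8\delta n)$ yields
  \eqref{eq:max}.
\end{proof}

For fixed $\epsilon$ and $\delta$, the condition $\epsilon c_n\le4\delta n$
holds for all large $n$. In particular, if the expected number of finite
$\theta_i$ is $o(n)$, then $\delta$ can be taken arbitrarily small and the
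events in \eqref{eq:max} are negligible.

The mean of $S_n[h]$ is essentially $h*F$. Indeed, for nonrandom $h$,
\[
  EN_n[h](t)=nF_0(t)+\int_{[0,t]}\lfloor n\mu(t-s)+c_nh(t-s)\rfloor^+\,dF(s)\,,
\]
while
\begin{equation}
  \label{eq:stationary}
  F_0(t)+\mu\int_{[0,t]}(t-s)\,dF(s)=F_0(t)+\mu\int_0^tF(s)\,ds=\mu t\,.
\end{equation}
Since $x-1\le\lfloor x\rfloor^+\le x^+$, it follows that, on $[0,T]$,
\begin{gather}
  \label{eq:meanlow}
  h*F-1/c_n\le ES_n[h]\le\norm{h}_T\,,\\
  \label{eq:meanup}
  ES_n[h]\le h*F\quad\text{provided }n\mu t+c_nh(t)\ge0\text{ for all }t\le T\,.
\end{gather}
The next lemma shows that the fluctuations about the mean are insensitive to
$h$. Given $T>0$ and $m\in\N$, let $t_l=lT/m$ and
\[
  \omega_m(z)=\max_{1\le l\le m}\ \sup_{t\in[t_{l-1},t_l]}\abs{z(t)-z(t_{l-1})}\,,
  \qquad\pi z=(z(t_0),\ldots,z(t_m))\,.
\]
With $\abs{\,\cdot\,}$ denoting the maximum norm on $\R^{m+1}$,
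\begin{equation}
  \label{eq:grid}
  \norm{z-z'}_T\le\abs{\pi z-\pi z'}+\omega_m(z)+\omega_m(z')\,.
\end{equation}

\begin{lemma}
  \label{le:smooth}
  Let $h$ be nonrandom and continuously differentiable. For all $T>0$,
  $\epsilon>0$ and $m\in\N$,
  \begin{equation}
    \label{eq:osc}
    \limsup_{n\to\infty}P(\omega_m(Z_n^h)\ge\epsilon)^{1/b_n^2}
    \le\exp\Bigl(-\frac{\epsilon^2m}{32\mu T}\Bigr)\,,
  \end{equation}
  and the events $\{\norm{Z_n^h-Z_n}_T\ge\epsilon\}$ are negligible.
\end{lemma}
\begin{proof}
  For large $n$, the function $n\mu s+c_nh(s)$ is increasing on $[0,T]$. For
  $1\le i\le n\mu T+c_nh(T)$, let $s_{n,i}$ be the first $s\ge0$ at which it
  is at least $i$. Then $B_{n,i}(h,t)=\{s_{n,i}+\eta_i\le t\}$ for $t\le T$.
  Thus, on $[0,T]$, the process $N_n[h]$ counts the independent points
  $\eta_j^{(0)}$ and $s_{n,i}+\eta_i$. By \eqref{eq:meanlow}, the expected
  number of points in $(t_{l-1},t_l]$ is $n\mu T/m+O(c_n)$. Move the points
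  outside this interval to infinity and apply Lemma \ref{le:max} with
  $\delta=2\mu T/m$. Summing over $l$ proves \eqref{eq:osc}.

  Next, fix $t\le T$. The variable $N_n[h](t)-N_n[0](t)$ is the difference of
  two finite sums of independent indicators, those of the events
  $B_{n,i}(h,t)\setminus B_{n,i}(0,t)$ and those of the events
  $B_{n,i}(0,t)\setminus B_{n,i}(h,t)$. The means of the two sums add up to
  \[
    \int_{[0,t]}\bigl\lvert\lfloor n\mu(t-s)+c_nh(t-s)\rfloor^+
    -\lfloor n\mu(t-s)\rfloor\bigr\rvert\,dF(s)\le c_n\norm{h}_T+1=o(n)\,.
  \]
  Apply Lemma \ref{le:max} to each sum, with $\theta_i=0$ on the $i$th event
  and $\theta_i=\infty$ off it. On taking $t=t_0,\ldots,t_m$, one finds that
  the events $\{\abs{\pi Z_n^h-\pi Z_n}\ge\epsilon/3\}$ are negligible. By
  \eqref{eq:grid}, and by \eqref{eq:osc} for $h$ and for $0$,
  \[
    \limsup_{n\to\infty}P(\norm{Z_n^h-Z_n}_T\ge\epsilon)^{1/b_n^2}
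    \le\exp\Bigl(-\frac{(\epsilon/3)^2m}{32\mu T}\Bigr)\,.
  \]
  It remains to let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:local}]
  Let $u$, $v$ and $\hat y$ be as in \eqref{eq:uv} and \eqref{eq:limfixed}.
  Pick a polynomial $p$ with $\norm{p-\hat y}_T\le\epsilon$ and define the
  nonrandom barriers
  \[
    h_\pm=p\pm12\epsilon\psi\,.
  \]
  By the definition of $R_n$,
  \[
    c_n\bigl((1-F_0(t))X_n(0)^--R_n(t)\bigr)
    =\sum_{Q_n(0)<j\le n}\bigl(\ind{\eta_j^{(0)}\le t}-F_0(t)\bigr)\,.
  \]
  When $\abs{X_n(0)-x_0}<\epsilon$, the sum has at most
  $c_n(\abs{x_0}+\epsilon)=o(n)$ terms. Lemma \ref{le:max}, applied
  conditionally on $Q_n(0)$, and Lemma \ref{le:smooth} show that, on
  $\Omega_n$ and outside negligible events,
  \begin{equation}
    \label{eq:good}
    \norm{R_n-(1-F_0)X_n(0)^-}_T\le\epsilon\,,\qquad
    \norm{Z_n^{h_\pm}-Z_n}_T\le\epsilon\,.
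  \end{equation}

  The rest of the argument is pathwise, and all inequalities are on $[0,T]$.
  Take an outcome in $\Omega_n$ for which \eqref{eq:good} holds. Then
  \[
    \abs{U_n-u}\le\epsilon\,,\qquad\abs{R_n-Z_n^{h_\pm}-v}\le3\epsilon\,.
  \]
  Let $n$ be so large that $1/c_n\le\epsilon$ and that $n\mu t+c_nh_+(t)$ is
  increasing on $[0,T]$. As $h_+(0)>0$, the bound \eqref{eq:meanup} applies to
  $h_+$. Together with \eqref{eq:meanlow} for $h_-$ and with \eqref{eq:psi},
  it gives
  \[
    ES_n[h_+]\le\hat y*F+\epsilon+6\epsilon\psi\,,\qquad
    ES_n[h_-]\ge\hat y*F-2\epsilon-6\epsilon\psi\,.
  \]
  Since $S_n[h]=ES_n[h]-Z_n^h$ and $\psi\ge1$,
  \begin{equation}
    \label{eq:barrier}
    R_n+S_n[h_+]\le v+\hat y*F+11\epsilon\psi\,,\qquad
    R_n+S_n[h_-]\ge v+\hat y*F-11\epsilon\psi\,.
  \end{equation}
  Taking minima with $U_n$ and using \eqref{eq:limfixed} yields
  \[
    \Psi_nh_+\le\hat y+11\epsilon\psi\le h_+\,,\qquad
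    \Psi_nh_-\ge\hat y-11\epsilon\psi\ge h_-\,.
  \]
  As $\Psi_n\hat Y_n=\hat Y_n$, Lemma \ref{le:compare} implies that
  $h_-\le\hat Y_n\le h_+$. Hence, $S_n[h_-]\le S_n[\hat Y_n]\le S_n[h_+]$, and
  by \eqref{eq:barrier},
  \[
    \abs{R_n+S_n[\hat Y_n]-(v+\hat y*F)}\le11\epsilon\psi\,.
  \]
  The first equations in \eqref{eq:fixed} and \eqref{eq:limfixed} now give
  $\abs{X_n-q}\le12\epsilon\psi$.
\end{proof}

The LDP for $Z_n$ reduces to a covariance calculation.

\begin{lemma}
  \label{le:free}
  The sequence $Z_n$ obeys the LDP in $\D$ with deviation function
  $I^Z(z)=\inf\{\norm{g}^2/2:\,g\in\cH,\ z_g=z\}$, which is infinite outside
  $\Cz$.
\end{lemma}
\begin{proof}
  Let $\phi_t$ be the element of $\cH$ with the densities
  \[
    \ind{x\le F_0(t)}-F_0(t)\quad\text{and}\quad
    \ind{x\le F(t-s/\mu)}-F(t-s/\mu)\,,\qquad x\in[0,1],\ s\in\R_+\,,
  \]
  where $F$ vanishes on the negative half--line. The densities of any
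  $g\in\cH$ integrate to zero in $x$, for almost all $s$, so
  $z_g(t)=\langle g,\phi_t\rangle$. For $t\le t'$, by \eqref{eq:stationary},
  \[
    \norm{\phi_{t'}-\phi_t}^2\le F_0(t')-F_0(t)
    +\int_0^\infty\bigl(F(t'-s/\mu)-F(t-s/\mu)\bigr)\,ds=\mu(t'-t)\,.
  \]
  Hence, $K_r=\{z_g:\,\norm{g}^2/2\le r\}$ is an equicontinuous subset of
  $\Cz$. It is compact, because closed balls of $\cH$ are weakly sequentially
  compact and weak convergence of the $g$ implies pointwise, and so locally
  uniform, convergence of the $z_g$. Also, $K_r=\{I^Z\le r\}$, since the norm
  attains its infimum on a nonempty closed affine subspace.

  The process $N_n[0]$ counts the independent points $\eta_j^{(0)}$, $j\le n$,
  and $i/(n\mu)+\eta_i$, $i\ge1$. Therefore, for $t\le t'$,
  \begin{align*}
    b_n^2\,EZ_n(t)Z_n(t')&=F_0(t)(1-F_0(t'))
    +\frac1n\sum_{i\ge1}F\Bigl(t-\frac i{n\mu}\Bigr)
    \Bigl(1-F\Bigl(t'-\frac i{n\mu}\Bigr)\Bigr)\\
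    &\to F_0(t)(1-F_0(t'))+\int_0^{\mu t}F(t-s/\mu)(1-F(t'-s/\mu))\,ds
    =\langle\phi_t,\phi_{t'}\rangle\,,
  \end{align*}
  a product of monotone functions being Riemann integrable. Fix $T$, $m$ and
  $\alpha\in\R^{m+1}$. The variable $b_n^2\,\alpha\cdot\pi Z_n$ is a sum of
  $O(n)$ independent centred terms that are uniformly $O(b_n/\sqrt n)$. By
  Taylor's formula,
  \[
    \frac1{b_n^2}\ln Ee^{b_n^2\alpha\cdot\pi Z_n}
    =\frac{b_n^2}2\,E(\alpha\cdot\pi Z_n)^2+O\Bigl(\frac{b_n}{\sqrt n}\Bigr)
    \to\Lambda(\alpha)=\frac12\Bigl\lVert\sum_{l=0}^m\alpha_l\phi_{t_l}\Bigr\rVert^2\,.
  \]
  By the G\"artner--Ellis theorem, $\pi Z_n$ obeys the LDP with deviation
  function
  \[
    \Lambda^*(\zeta)=\sup_\alpha(\alpha\cdot\zeta-\Lambda(\alpha))
    =\min\{\norm{g}^2/2:\,\pi z_g=\zeta\}\,.
  \]
  To check the last equality, note that
  $\alpha\cdot\pi z_g=\langle g,\sum_l\alpha_l\phi_{t_l}\rangle$. If
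  $\zeta=\pi z_g$, then both sides equal half the squared norm of the
  projection of $g$ on the span of the $\phi_{t_l}$. If $\zeta$ is not of this
  form, then some $\alpha$ is orthogonal to every $\pi z_g$ but not to
  $\zeta$. For that $\alpha$, $\Lambda(\alpha)=0$, so both sides are infinite.
  In particular, $\{\Lambda^*\le r\}=\pi K_r$.

  Now let $r\ge0$, let $G$ be an open set containing some $z\in K_r$, and let
  $C$ be a closed set disjoint from $K_r$. By \eqref{eq:metric} and the
  compactness of $K_r$, there are $T$ and $\epsilon>0$ such that every
  function within $\norm{\cdot}_T$--distance $3\epsilon$ of $z$ lies in $G$
  and no function within that distance of $K_r$ lies in $C$. Choose $m$ so
  that $\omega_m\le\epsilon$ on $K_r$ and $\epsilon^2m/(32\mu T)>r$. By
  \eqref{eq:grid},
  \begin{align*}
    P(Z_n\in G)&\ge P(\abs{\pi Z_n-\pi z}<\epsilon)-P(\omega_m(Z_n)\ge\epsilon)\,,\\
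    P(Z_n\in C)&\le P(\operatorname{dist}(\pi Z_n,\pi K_r)\ge\epsilon)
    +P(\omega_m(Z_n)\ge\epsilon)\,.
  \end{align*}
  The LDP for $\pi Z_n$ and \eqref{eq:osc} give
  $\liminf_nP(Z_n\in G)^{1/b_n^2}\ge e^{-r}$ and
  $\limsup_nP(Z_n\in C)^{1/b_n^2}\le e^{-r}$. Take $r=I^Z(z)$ in the former
  bound and let $r\uparrow\inf_CI^Z$ in the latter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:general}]
  The components of $\xi_n=(X_n(0),Y_n,Z_n)$ are independent, so $\xi_n$ obeys
  the LDP in $\R\times\D^2$ with deviation function
  $J(x_0,y,z)=I^0(x_0)+I^Y(y)+I^Z(z)$. As $Y_n(0)=0$, the function $I^Y$ is
  infinite on the open set $\{y:\,y(0)\ne0\}$. Thus, $J$ is finite only on
  $\R\times\Cz^2$, where $\Phi$ is defined and continuous, and
  $I(q)=\inf\{J(\xi):\,\Phi(\xi)=q\}$. This infimum is attained when finite,
  so the sets $\{I\le r\}=\Phi(\{J\le r\})$ are compact.

  Let $G\subset\D$ be open, $J(\xi)<\infty$ and $\Phi(\xi)\in G$. By Theorem
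  \ref{the:local} and the description of neighbourhoods in Appendix
  \ref{app:ldp}, there is an open set $O\ni\xi$ such that
  \begin{equation}
    \label{eq:nbhd}
    \text{the events }\{\xi_n\in O,\ X_n\notin G\}\text{ are negligible.}
  \end{equation}
  Since $P(X_n\in G)\ge P(\xi_n\in O)-P(\xi_n\in O,\,X_n\notin G)$, it follows
  that $\liminf_nP(X_n\in G)^{1/b_n^2}\ge e^{-J(\xi)}$. This is the lower
  bound.

  Let $C\subset\D$ be closed and $r<\inf_CI$. The map $\Phi$ takes the compact
  set $\{J\le r\}$ into $G=\D\setminus C$. That compact set is therefore
  covered by finitely many open sets that satisfy \eqref{eq:nbhd}, and their
  union $O$ satisfies \eqref{eq:nbhd} too. Hence,
  \[
    \limsup_{n\to\infty}P(X_n\in C)^{1/b_n^2}
    \le\limsup_{n\to\infty}P(\xi_n\notin O)^{1/b_n^2}\le e^{-r}\,.
  \]
  Letting $r\uparrow\inf_CI$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:ldp}]
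  With $\beta_n=\sqrt n(1-\rho_n)/b_n$,
  \[
    Y_n(t)=\frac{A_n(t)-\lambda_nt}{c_n}-\beta_n\mu t\,.
  \]
  The constants $\beta_n$ obey the LDP with the deviation function that is
  zero at $\beta$ and infinite elsewhere. By the product rule and the
  contraction principle, $Y_n$ obeys the LDP with
  $I^Y(y)=\frac12\int_0^\infty\dot w(t)^2\,dt$ if
  $y(t)=\sigma w(t)-\beta\mu t$ for an absolutely continuous $w\in\Cz$, and
  $I^Y(y)=\infty$ otherwise. For $y$ of this form, Fubini's theorem gives
  \[
    y(t)-(y*F)(t)=\int_0^t(1-F(t-s))\,\dot y(s)\,ds
    =\int_0^t(1-F(t-s))\,\sigma\dot w(s)\,ds-\beta F_0(t)\,.
  \]
  So, the equation $q=\Phi(q_0,y,z_g)$ is \eqref{eq:q}, and the function $I$
  of Theorem \ref{the:general} is $I^Q$.
\end{proof}

\appendix

\section{Large deviation principles and the Skorohod topology}
\label{app:ldp}

The following standard results are used above.

\emph{The G\"artner--Ellis theorem} \cite[Theorem 2.3.6]{DemZei98}. Let
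$\zeta_n$ be random vectors in $\R^d$. If
$b_n^{-2}\ln E\exp(b_n^2\alpha\cdot\zeta_n)\to\Lambda(\alpha)$ for all
$\alpha\in\R^d$, with $\Lambda$ finite and differentiable, then $\zeta_n$
obeys the LDP with deviation function
$\sup_\alpha(\alpha\cdot\zeta-\Lambda(\alpha))$.

\emph{The product rule} (Lynch and Sethuraman \cite{LynSet87}, see also
\cite[Exercises 4.1.10 and 4.2.7]{DemZei98}). If independent random elements
$\xi_n$ and $\xi_n'$ of Polish spaces obey LDPs with deviation functions $I$
and $I'$, then $(\xi_n,\xi_n')$ obeys the LDP with deviation function
$I(\xi)+I'(\xi')$.

\emph{The contraction principle} \cite[Theorem 4.2.1]{DemZei98}. If $\xi_n$
obeys the LDP with deviation function $I$ and $f$ is a continuous map into a
metric space, then $f(\xi_n)$ obeys the LDP with deviation function
$\zeta\mapsto\inf\{I(\xi):\,f(\xi)=\zeta\}$.

\emph{L\'evy's inequality}, a consequence of the reflection principle. For a
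simple symmetric random walk $W$ started at $0$ and for $x>0$,
$P(\max_{j\le L}\abs{W_j}\ge x)\le2P(\abs{W_L}\ge x)$.

\emph{The Skorohod topology} (\cite[Section 3.5]{EthKur86},
\cite[Section VI.1]{JacShi87}). The space $\D$ is complete and separable under
a metric $d$ such that, for all $T>0$,
\begin{equation}
  \label{eq:metric}
  d(z,z')\le\norm{z-z'}_T+e^{-T}\,.
\end{equation}
Convergence in $\D$ to a continuous function $z$ is locally uniform
convergence. Thus, the sets $\{z':\,\norm{z'-z}_T<\epsilon\}$ form a base of
neighbourhoods of such a $z$. Addition is continuous at the pairs of functions
of which at least one is continuous.

\section{The nonlinear renewal equation}
\label{app:renewal}

Unique solvability of \eqref{eq:Phi} is known, see
\cite[Proposition 3.1]{Ree09}. The proof below also provides the
representation \eqref{eq:limfixed}.

\begin{lemma}
  \label{le:renewal}
  For $(x_0,y,z)\in\R\times\Cz^2$, the equation \eqref{eq:Phi} has a unique
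  solution $q\in\D$. This solution is a continuous function and satisfies
  \eqref{eq:limfixed} for some $\hat y\in\Cz$, with $u$ and $v$ given by
  \eqref{eq:uv}. The map $\Phi:\,\R\times\Cz^2\to\D$ is continuous.
\end{lemma}
\begin{proof}
  Fix $T$ and let $\norm{h}_*=\norm{h/\psi}_T$. By \eqref{eq:psi},
  $\norm{h*F}_*\le\norm{h}_*/2$. Hence, any two solutions of \eqref{eq:Phi}
  satisfy $\norm{q-q'}_*\le\norm{q-q'}_*/2$, which proves uniqueness.

  A function $h\in\Cz$ remains continuous when extended by zero to the
  negative half--line, so $h*F\in\Cz$ by bounded convergence. Besides, $u$ and
  $v$ are continuous and $u(0)\wedge v(0)=x_0^+\wedge x_0^-=0$. Thus,
  $h\mapsto u\wedge(v+h*F)$ maps the continuous functions on $[0,T]$ that
  vanish at $0$ into themselves, and is a contraction with constant $1/2$ for
  $\norm{\cdot}_*$. Its fixed points for different $T$ are consistent and
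  define $\hat y\in\Cz$. The continuous function $q=u-(v+\hat y*F)$ satisfies
  $\hat y=u-q^+$. Therefore, $q=u-u*F-v+q^+*F$, which is \eqref{eq:Phi}.
  Finally, the fixed points for two sets of data satisfy
  $\norm{\hat y-\hat y'}_*\le2(\norm{u-u'}_*+\norm{v-v'}_*)$, so $\Phi$ is
  continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BarSou91}
G.~Barles and P.E.~Souganidis.
Convergence of approximation schemes for fully nonlinear second order
equations.
\emph{Asymptotic Anal.}, 4:271--283, 1991.

\bibitem{DemZei98}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, second edition, 1998.

\bibitem{EthKur86}
S.N.~Ethier and T.G.~Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

\bibitem{FreWen98}
M.I.~Freidlin and A.D.~Wentzell.
\emph{Random Perturbations of Dynamical Systems}.
Springer, second edition, 1998.

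\bibitem{Gar04}
J.~Garcia.
An extension of the contraction principle.
\emph{J. Theoret. Probab.}, 17:403--434, 2004.

\bibitem{HalWhi81}
S.~Halfin and W.~Whitt.
Heavy-traffic limits for queues with many exponential servers.
\emph{Oper. Res.}, 29:567--588, 1981.

\bibitem{JacShi87}
J.~Jacod and A.N.~Shiryaev.
\emph{Limit Theorems for Stochastic Processes}.
Springer, 1987.

\bibitem{KieWol55}
J.~Kiefer and J.~Wolfowitz.
On the theory of queues with many servers.
\emph{Trans. Amer. Math. Soc.}, 78:1--18, 1955.

\bibitem{KriPuh97}
E.V.~Krichagina and A.A.~Puhalskii.
A heavy-traffic analysis of a closed queueing system with a $GI/\infty$
service center.
\emph{Queueing Systems}, 25:235--280, 1997.

\bibitem{LonZha14}
Z.~Long and J.~Zhang.
Convergence to equilibrium states for fluid models of many-server queues with
abandonment.
arXiv:1308.5318, 2013.

\bibitem{LynSet87}
J.~Lynch and J.~Sethuraman.
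Large deviations for processes with independent increments.
\emph{Ann. Probab.}, 15:610--627, 1987.

\bibitem{MarZin84}
M.B.~Marcus and J.~Zinn.
The bounded law of the iterated logarithm for the weighted empirical
distribution process in the non-i.i.d.\ case.
\emph{Ann. Probab.}, 12:335--360, 1984.

\bibitem{Puh23}
A.A.~Puhalskii.
Moderate deviations of many-server queues in the Halfin--Whitt regime and weak
convergence methods.
arXiv:2305.01612, 2023.

\bibitem{Puh24}
A.A.~Puhalskii.
Moderate deviations of many-server queues via idempotent processes.
\emph{Adv. in Appl. Probab.}, published online in December 2024.

\bibitem{Puh25}
A.A.~Puhalskii.
Moderate deviations of many-server queues, idempotent processes and
quasipotentials.
arXiv:2503.20494, 2025.

\bibitem{PuhRee10}
A.A.~Puhalskii and J.E.~Reed.
On many-server queues in heavy traffic.
\emph{Ann. Appl. Probab.}, 20:129--195, 2010.

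\bibitem{Ree09}
J.~Reed.
The $G/GI/N$ queue in the Halfin--Whitt regime.
\emph{Ann. Appl. Probab.}, 19:2211--2269, 2009.

\bibitem{Whi81}
W.~Whitt.
Comparing counting processes and queues.
\emph{Adv. in Appl. Probab.}, 13:207--220, 1981.

\end{thebibliography}

\end{document}
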